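\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Optimal Flow Time with Speed $3/2$ or Twice the Machines:\\ A Unified Analysis of SRPT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies online preemptive scheduling on identical machines to minimize total flow time. The offline optimum has $m$ unit-speed machines, and we ask how many extra resources an online algorithm needs to match it. Phillips, Stein, Torng and Wein showed in 1997 that speed $2-1/m$ suffices, and it has remained open whether any speed bounded away from $2$ does. We answer this question in the affirmative: the shortest-remaining-processing-time rule (SRPT) is $1$-competitive with speed $3/2$. We also prove that SRPT is $1$-competitive with $2m$ unit-speed machines. Both results follow from one sufficient condition, namely, the solvability of a discrete boundary value problem. The same condition gives a competitive ratio for $M\ge m$ machines of any speed $s>m/M$. When several slower machines compete against a single machine, this ratio is exactly the best possible for deterministic algorithms. Finally, we raise the deterministic lower bound on the required speed from $22/21$ to $9/8$. The exact minimum speed remains open.
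\end{abstract}

\section{Introduction}
We consider jobs that arrive over time at a pool of identical machines. A job reveals its size on arrival, and it may be interrupted and resumed on any machine. Its flow time is the time between its arrival and its completion. The goal is to minimize the sum of the flow times.

This is the basic model of response time in a server farm, and the standard policy is SRPT, which serves the jobs with the least remaining work. On one machine SRPT is optimal \cite{Schrage}. On several machines there is a conflict. A scheduler that favors short jobs may later be left with a few long jobs, too few to occupy its machines. A scheduler that favors long jobs lets the short ones accumulate. Because of this conflict, no online algorithm has a constant competitive ratio \cite{LR}.

It is therefore natural to ask how much additional speed, or how many additional machines, fully compensate for not knowing the future \cite{KP,PSTW}. Both questions are raised in the survey of Pruhs, Sgall and Torng \cite{PST}. This paper treats them together.

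\subsection{Related Results}
Without extra resources, Leonardi and Raz \cite{LR} proved that SRPT is $O(\log\min\{n/m,P\})$-competitive, where $n$ is the number of jobs and $P$ is the ratio of the largest size to the smallest. They also gave matching lower bounds.

With extra speed, Phillips et al.\ \cite{PSTW} proved that SRPT is $1$-competitive at speed $2-1/m$, and that speed $22/21$ is necessary for any deterministic algorithm. Torng and McCullough \cite{TM} strengthened the ratio to $1/s$ for the same range $s\ge 2-1/m$. At speed $1+\varepsilon$, Chekuri et al.\ \cite{CGKK} obtained the ratio $O(1/\varepsilon)$ with an immediate-dispatch algorithm, and Fox and Moseley \cite{FM} obtained $4/\varepsilon$ for SRPT. We know of no improvement on either $2-1/m$ or $22/21$.

With extra machines, the algorithms of \cite{CGKK} have ratio $\mathrm{poly}(1/\varepsilon)$ on $(1+\varepsilon)m$ machines. Chan, Lam and Liu \cite{CLL} obtained a $1$-competitive algorithm on $34m$ unit-speed machines by simulating a schedule for faster machines. Their result does not cover SRPT itself.

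\subsection{Our Contributions and Techniques}
We prove that SRPT is $1$-competitive with $m$ machines of speed $3/2$, and also with $2m$ machines of speed $1$. For smaller resources we give an explicit competitive ratio, which is optimal among deterministic algorithms when $m=1$ and $s<1$. We also prove that speed $9/8$ is insufficient for any deterministic algorithm on two machines. Hence the least speed that suffices for all $m$ lies in $[9/8,3/2]$, compared with the previous interval $[22/21,2]$. We do not determine its exact value.

Our approach comes from the work of Tan et al.\ \cite{Tan} on online resource allocation with supply costs. They reduce competitiveness to the existence of a monotone pricing function that solves a boundary value problem (BVP) with the competitive ratio as a parameter. A nested family of inputs then shows that a solution must exist whenever any algorithm achieves that ratio. We carry both steps over to scheduling. The role of resource utilization is played by the number of jobs by which SRPT is behind the offline schedule.

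The potential function also builds on earlier ideas. Comparing the numbers of jobs above each remaining size is due to Bansal, Chan and Pruhs \cite{BCP}, and was used for multi-server speed scaling in \cite{VN}. Taking the worst prefix of excess work resembles the analyses in \cite{LR,BCKP}. The new ingredients are a two-slope version of this prefix excess and the choice of its weights through the BVP. Our two-machine lower bounds use the familiar combination of long jobs, short jobs and a stream of tiny jobs \cite{LR,PSTW}.

\section{Problem Setup}
\subsection{The Model}
An instance consists of finitely many jobs, each with a release time and a positive size. A machine of speed $s$ performs $s$ units of work per unit time. At any time, a machine serves at most one job and a job uses at most one machine. Preemption and migration are free. An online algorithm learns of a job, and of its size, at its release time.

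A \emph{setup} is a triple $\mathcal S=\{m,M,s\}$ with integers $M\ge m\ge1$ and a real $s>0$. The offline schedule has $m$ machines of speed $1$, and the online algorithm has $M$ machines of speed $s$. SRPT serves the $M$ unfinished jobs of least remaining size, or all of them if there are fewer. Ties are broken by a fixed order.

\subsection{Definitions}
(\textbf{Competitive Ratio}) Let $N(t)$ and $N^*(t)$ be the numbers of released and unfinished jobs in the online schedule and in an optimal offline schedule. The total flow times are $\int N(t)\,dt$ and $\int N^*(t)\,dt$. An algorithm is \emph{$\alpha$-competitive} if $\int N\le\alpha\int N^*$ on every instance.

(\textbf{Conventions}) We write $a^+=\max\{a,0\}$. We may assume that the offline schedule has finitely many preemptions. Indeed, between consecutive release or completion times, McNaughton's rule \cite{McN} gives each job the same amount of work with finitely many preemptions.

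\section{Potential Function Design}
This section defines the potential function and shows how a pricing function determines its weights.

\subsection{Preliminaries}
For $x\ge0$, let $d_t(x)$ be the number of jobs with remaining size greater than $x$ under SRPT at time $t$, minus the same number for the offline schedule. In particular, $d_t(0)=N(t)-N^*(t)$. Fix $\beta\ge0$ and let $\eta(i)=i+\beta i^+$. For each integer $k\ge0$, the \emph{excess at level $k$} is
\begin{equation}\label{excess}
V_k(t)=\max_{\lambda\ge0}\int_0^\lambda\eta\big(d_t(x)-k\big)\,dx .
\end{equation}
A release adds the same job to both schedules, so it leaves $d_t$ unchanged. Processing changes $d_t$ continuously in $L^1$. Hence $V_k$ is continuous in $t$. It vanishes before the first release and after both schedules finish. It is identically zero when $k$ is at least the number of jobs.

\subsection{Design Principles}
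We use the potential $\Phi(t)=\sum_{k\ge0}w_kV_k(t)$, with weights $w_k\ge0$. It is continuous and piecewise linear (see Appendix \ref{app:walk}).

\begin{proposition}\label{principle}
SRPT is $\alpha$-competitive if, on every instance and at all but finitely many times,
\begin{equation}\label{incremental}
N(t)-\alpha N^*(t)+\Phi'(t)\le0 .
\end{equation}
\end{proposition}
\begin{proof}
Integrate over time. The potential starts and ends at zero.
\end{proof}

\begin{definition}[Pricing Function]
For $\phi:\mathbb Z\to\mathbb R$, write $\nabla\phi(j)=\phi(j)-\phi(j-1)$. We call $\phi$ a \emph{pricing function} if $\phi(j)=0$ for $j\le0$, $\phi(1)>0$, and $\nabla\phi(1)\ge\nabla\phi(2)\ge\cdots\ge0$.
\end{definition}

\begin{proposition}\label{weights}
For every pricing function $\phi$, there are weights $0\le w_k\le1/\phi(1)$ such that
\begin{equation}\label{identities}
\sum_{k=0}^{h-1}w_k\nabla\phi(h-k)=1\quad(h\ge1),
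\qquad
\sum_{k\ge0}w_k\,\phi(i-k)=i^+\quad(i\in\mathbb Z).
\end{equation}
\end{proposition}
\begin{proof}
The first identity defines the weights recursively, starting with $w_0=1/\phi(1)$. If $w_0,\dots,w_{h-1}\ge0$, then
\[
1\ge\phi(1)w_h=1-\sum_{k<h}w_k\nabla\phi(h+1-k)\ge1-\sum_{k<h}w_k\nabla\phi(h-k)=0 .
\]
Summing the first identity over $h=1,\dots,i$ gives the second.
\end{proof}

\section{Main Results and Techniques}
\subsection{Sufficient Conditions}
Theorem \ref{sufficiency} reduces the analysis of SRPT to a first-order difference inequality with an upper boundary.

\begin{theorem}\label{sufficiency}
Given a setup $\mathcal S$, let $\alpha\ge1$ and $\beta\ge0$, with $\beta=0$ if $s<1$. SRPT is $\alpha$-competitive if there is a pricing function $\phi$ with $\phi(1)\le\min\{s,1/\alpha\}$ such that
\begin{align}
\phi(j)+m\big(1-\alpha\nabla\phi(j)\big)+\beta\min\{m,j\}&\le s(1+\beta)j, &&1\le j<M,\label{A}\\
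\phi(j)+(1+\beta)m&\le sM+s\beta\min\{M,j\}, &&j\ge0.\label{B}
\end{align}
\end{theorem}

We denote these requirements by $\mathsf{BVP}(\alpha,\beta)$. Section \ref{sec:intuition} explains their meaning, and Appendix \ref{app:suff} contains the proof.

\subsection{Necessary Conditions}
We will see that $\mathsf{BVP}(\alpha,0)$ is solvable whenever $M\ge2$ and
\begin{equation}\label{threshold}
s\alpha\left(1-\Big(1-\frac1{\alpha m}\Big)^{M}\right)\ge1 .
\end{equation}
Against a single faster machine, this inequality constrains every deterministic algorithm.

\begin{theorem}\label{necessity}
Let $m=1$, $M\ge2$ and $s<1$. If a deterministic online algorithm is $\alpha$-competitive, then Eq.\ \eqref{threshold} holds.
\end{theorem}

The proof uses a nested family of jobs and is deferred to Appendix \ref{app:nec}.

\subsection{Guarantees for Extra Speed and Extra Machines}
Solving the BVP in three cases gives our main result.

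\begin{theorem}\label{main}
Given a setup $\mathcal S$, the following claims hold.
\begin{enumerate}
\item If $M\ge2$ and $\alpha\ge1$ satisfies Eq.\ \eqref{threshold}, then SRPT is $\alpha$-competitive.
\item If $M=m$ and $s=3/2$, then SRPT is $1$-competitive.
\item If $M=2m$ and $s=1$, then SRPT is $1$-competitive.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $M\ge2$.
\begin{itemize}
\item SRPT is $1$-competitive at speed $1/\big(1-(1-1/m)^M\big)$. For $M=m=2$, this speed is $4/3$.
\item If $sM=(1+\varepsilon)m$ with $\varepsilon>0$, then SRPT is $\max\big\{1,\frac{1+\varepsilon}{2\varepsilon}\cdot\frac{M-1}{m}\big\}$-competitive.
\item If $m=1$ and $1/M<s<1$, then the optimal deterministic competitive ratio is $1/(1-q)$, where $q\in(0,1)$ is the unique root of $s\sum_{i=0}^{M-1}q^i=1$. SRPT attains this ratio.
\end{itemize}
\end{corollary}
\begin{proof}
The first claim is Eq.\ \eqref{threshold} with $\alpha=1$. With $q=1-1/(\alpha m)$, the left side of Eq.\ \eqref{threshold} equals $\frac sm\sum_{i<M}q^i$. This is increasing in $\alpha$, and by Bernoulli's inequality it is at least $\frac{sM}{m}\big(1-\frac{M-1}{2\alpha m}\big)$. The second claim follows. The third combines Theorems \ref{necessity} and \ref{main}.
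\end{proof}

For $M=m$, the speed in the first claim tends to $e/(e-1)$. The same expression is known from preemptive makespan scheduling \cite{CVW} and from a lower bound in deadline scheduling \cite{LT}.

\subsection{Lower Bounds for Two Machines}
\begin{theorem}\label{lower}
Let $M=m=2$.
\begin{enumerate}
\item No deterministic online algorithm is $1$-competitive at speed $s\le9/8$.
\item For $1<s<3/2$, the competitive ratio of SRPT is at least $\frac25\big(\frac1s+\frac{2s-1}{4(s-1)}\big)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:lower}. By the second claim, the order $1/\varepsilon$ in Corollary \ref{cor} is tight for SRPT, and SRPT is not $1$-competitive at speed $6/5$.

\section{Interpretation and Intuition of Theorem \ref{sufficiency}}\label{sec:intuition}
This section is informal, and none of the proofs depends on it.

(\textbf{Sharing the Cost}) If SRPT has $i$ more unfinished jobs than the offline schedule, it loses flow time at rate $i$. Eq.\ \eqref{identities} divides this loss among the levels, and a level at depth $j$ below the top is charged about $\phi(j)$. Each level must pay its charge through the decrease of its own excess. Eq.\ \eqref{A} guarantees payment when the level contains too few jobs to occupy all online machines. Eq.\ \eqref{B} guarantees payment when it occupies all of them.

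(\textbf{The Continuous Limit}) Take $M=m$, $\alpha=1$ and $\beta=0$, and rescale by $\psi(\xi)=\phi(\xi m)/m$. For large $m$, the BVP with equality in Eq.\ \eqref{A} becomes
\[
\psi'(\xi)=\psi(\xi)+1-s\xi,\qquad\psi(0)=0,\qquad\psi(1)\le s-1 .
\]
The differential equation has the solution $\psi(\xi)=s\xi-(s-1)(e^\xi-1)$. It meets the second boundary condition exactly when $s\ge e/(e-1)$.

(\textbf{The Second Slope}) A positive $\beta$ gives extra weight to work on which SRPT is behind. For $M=m$, it replaces $s$ by the larger value $s+\beta(s-1)$ in Eq.\ \eqref{A}, at the cost of a lower boundary for small $j$ in Eq.\ \eqref{B}. This trade-off takes the speed below $e/(e-1)$. It also makes ratio $1$ attainable with no extra speed.

\section{Proof of Theorem \ref{main}}
In each case we exhibit a solution of the BVP and apply Theorem \ref{sufficiency}.

\subsection{Case-1: General Setups}\label{case1}
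Take $\beta=0$, $q=1-1/(\alpha m)$ and $\sigma=1/\big(\alpha(1-q^M)\big)$. Eq.\ \eqref{threshold} says that $\sigma\le s$. Define
\[
\nabla\phi(j)=\sigma\big(1-q^{M-j}\big)\quad(1\le j<M),\qquad\nabla\phi(j)=0\quad(j\ge M).
\]
This is a pricing function, and $\phi(1)\le\min\{\sigma,1/\alpha\}$. For $1\le j\le M$, summing the geometric series gives
\[
\phi(j)=\sigma j-\alpha m\sigma\big(q^{M-j}-q^M\big)=\sigma j-m+\alpha m\nabla\phi(j),
\]
where $q^0=1$. Since $\phi$ is constant beyond $M$, we obtain
\begin{equation}\label{equality}
\phi(j)+m\big(1-\alpha\nabla\phi(j)\big)=\sigma\min\{M,j\},\qquad j\ge1 .
\end{equation}
This implies Eq.\ \eqref{A}. Eq.\ \eqref{B} holds because $\phi(j)\le\phi(M)=\sigma M-m$.

\subsection{Case-2: $M=m$ and $s=3/2$}
For $m=1$, the claim follows from the optimality of SRPT \cite{Schrage}. For $m\ge2$, take $\alpha=1$ and $\beta=1/4$. Eqs.\ \eqref{A} and \eqref{B} become
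\begin{equation}\label{case2}
\phi(j)+m\big(1-\nabla\phi(j)\big)\le\tfrac{13}{8}j\quad(1\le j<m),
\qquad
\phi(j)\le\tfrac m4+\tfrac38\min\{m,j\}\quad(j\ge0).
\end{equation}
Let $\rho=m/(m-1)$ and $c_j=\frac{13}{8}-\frac58\rho^j$, and set $\nabla\phi(j)=c_j^+$ for $j\ge1$. The $c_j$ decrease and $3/8\le c_1\le1$, so $\phi$ is a pricing function with $\phi(1)\le1$. Let $J$ be the last index with $c_J>0$. Since $\rho^m>e>13/5$, we have $J<m$. For every $j\ge1$,
\begin{equation}\label{sumc}
\sum_{i=1}^jc_i=\tfrac{13}{8}j-\tfrac58m(\rho^j-1)=\tfrac{13}{8}j-m(1-c_j).
\end{equation}

Thus the first inequality in Eq.\ \eqref{case2} is an equality for $j\le J$. For $j>J$, Eq.\ \eqref{sumc} at $J+1$ gives
\[
\phi(j)+m=\phi(J)+m=\tfrac{13}{8}(J+1)+(m-1)c_{J+1}\le\tfrac{13}{8}j .
\]

For $0\le j\le J$, the second inequality is equivalent to $\rho^j\ge2j/m+3/5$. This holds because $\rho^j\ge e^{j/m}$ and $e^\xi-2\xi\ge2-2\ln2>3/5$ for every real $\xi$. For $j>J$, its left side stays constant and its right side does not decrease.

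\subsection{Case-3: $M=2m$ and $s=1$}
Take $\alpha=\beta=1$ and $\phi(j)=\min\{j^+,2m\}$. Eq.\ \eqref{A} reads $j+\min\{m,j\}\le2j$, and Eq.\ \eqref{B} holds with equality. This finishes the proof of Theorem \ref{main}.\qed

\section{Conclusion and Future Work}
We showed that SRPT matches the optimal total flow time when it has either speed $3/2$ or twice as many machines. A single boundary value problem yields both results, together with the optimal deterministic ratio of several slow machines against one fast machine.

The main remaining question is the exact minimum speed, which lies in $[9/8,3/2]$ for deterministic algorithms, and in $[9/8,4/3]$ on two machines. We also do not know whether fewer than $2m$ unit-speed machines suffice for large $m$, or whether some other algorithm has ratio $o(1/\varepsilon)$ at speed $1+\varepsilon$.

\appendix

\section{Proof of Theorem \ref{sufficiency}}\label{app:suff}
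We take the weights from Proposition \ref{weights} and verify Eq.\ \eqref{incremental}.

\subsection{Structure of the Maximizers}\label{app:walk}
Divide time into finitely many open intervals in which no job is released or completed, and both sets of running jobs are fixed. Every remaining size is then affine in time. After a finite refinement, the weak order of all remaining sizes in the two schedules is fixed as well. Consider one such interval.

Create an \emph{online token} for each job unfinished under SRPT, and an \emph{offline token} for each job unfinished offline. List the tokens by remaining size, $0<x_1\le\dots\le x_r$, and put $x_0=0$. Break ties so that the running online tokens are the first $\min\{M,N\}$ online tokens.

Let $\Delta=N-N^*$. Define a walk by $d_0=\Delta$, with $d_l=d_{l-1}-1$ if token $l$ is online and $d_l=d_{l-1}+1$ otherwise. Then $d_r=0$, and Eq.\ \eqref{excess} becomes
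\[
V_k=\max_{0\le i\le r}G_k(i),\qquad G_k(i)=\sum_{l=1}^i\eta(d_{l-1}-k)(x_l-x_{l-1}).
\]
Each $G_k(i)$ is affine in time, and only finitely many $k$ matter. Refine once more so that the weak order of $G_k(0),\dots,G_k(r)$ is fixed for each of these $k$. In particular, $\Phi$ is affine on the interval.

Since $V_k$ is non-increasing in $k$, there is an integer $h\ge0$ such that $V_k>0$ exactly for $k<h$.

\begin{lemma}\label{walk}
We have $\Delta\le h$. If $h\ge1$, there is an index $\tau$ with $d_\tau=h$ such that, for every $0\le k<h$, some $i_k>\tau$ satisfies $d_{i_k}=k$ and $V_k=G_k(i_k)$.
\end{lemma}
\begin{proof}
If $0\le k<\Delta$, then $G_k(1)>0$. Hence $\Delta\le h$.

Let $i^*\ge1$ be the smallest maximizer of $G_{h-1}$. The last summand of $G_{h-1}(i^*)$ is positive, so $d_{i^*-1}\ge h$. The walk has unit steps and starts at $\Delta\le h$. Therefore $d_\tau=h$ for some $\tau<i^*$.

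For $k<h$ and $i<i^*$, the monotonicity of $\eta$ gives
\[
G_k(i^*)-G_k(i)\ge G_{h-1}(i^*)-G_{h-1}(i)>0 .
\]
Thus the smallest maximizer $i'$ of $G_k$ is at least $i^*$. As before, $d_{i'-1}>k$. Let $i_k$ be the first index $i\ge i'$ with $d_i\le k$, which exists because $d_r=0$. Then $d_{i_k}=k$. The summands added between $i'$ and $i_k$ are non-negative, so $i_k$ is also a maximizer.
\end{proof}

If $h=0$, then $\Phi'=0$ and $N\le N^*$, so Eq.\ \eqref{incremental} holds. Assume from now on that $h\ge1$.

\subsection{The Incremental Inequality}
(\textbf{Charging the Levels}) Let $z$ be the number of online tokens among the first $\tau$ tokens, and put
\[
y=\min\{m,N^*\},\qquad u=h-\Delta,\qquad v=\min\{u,(y-z)^+\}.
\]
Since $\Delta+v\le h$, Eq.\ \eqref{identities} gives
\[
N-\alpha N^*\le(\Delta+v)^+-\big(v+(\alpha-1)y\big)=\sum_{k<h}w_kE_k,
\]
where
\[
E_k=\phi(\Delta+v-k)-\big(v+(\alpha-1)y\big)\nabla\phi(h-k).
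\]
It therefore suffices to prove $E_k+V_k'\le0$ for each $k<h$. Fix such a $k$, and write $j=h-k$ and $g=\Delta-k=j-u$.

(\textbf{Derivative of One Level}) Call the first $i_k$ tokens the \emph{prefix}. Call token $l$ \emph{high} if $\max\{d_{l-1},d_l\}>k$. Since $\eta(d_{i_k}-k)=0$, summation by parts gives
\[
V_k=\sum_{l\le i_k}x_l\big(\eta(d_{l-1}-k)-\eta(d_l-k)\big).
\]
The coefficient of an online token is $1+\beta$ if it is high and $1$ otherwise. For an offline token it is $-(1+\beta)$ or $-1$, respectively.

Let $a$ and $b$ be the numbers of online and offline tokens in the prefix, and let $\bar a$ and $\bar b$ count the high ones among them. Within the prefix, the walk goes from $\Delta$ through $h$ to $k$. Hence
\begin{equation}\label{counts}
a\ge z+j,\qquad b=a-j+u,\qquad\bar a\ge j,\qquad\bar b=\bar a-g^+\le\bar a .
\end{equation}
Let $L$ be the number of running high online tokens in the prefix. The offline schedule runs at most $y$ jobs, so
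\begin{equation}\label{drift}
V_k'\le\min\{y,b\}-s\min\{M,a\}+\beta\big(\min\{y,\bar b\}-sL\big).
\end{equation}

(\textbf{The Case $a<M$}) Here $j<M$ and $L=\bar a$. Put $\kappa=\nabla\phi(j)$, so that $0\le\kappa\le\min\{s,1/\alpha\}\le1$. Let $e_0=a-j\ge z$ and $b_0=\min\{y,b\}$. By Eq.\ \eqref{counts}, $b_0-e_0\le\min\{y-z,u\}\le v$. Therefore
\[
b_0-se_0\le(1-\kappa)b_0+\kappa(b_0-e_0)\le(1-\kappa)y+\kappa v .
\]
If $\beta>0$, then $s\ge1$, and so
\[
\min\{y,\bar b\}-s\bar a\le\min\{m,\bar a\}-s\bar a\le\min\{m,j\}-sj .
\]
Substitute both bounds into Eq.\ \eqref{drift}, and use $\phi(g+v)\le\phi(j)$. The terms containing $v$ cancel, which leaves
\[
E_k+V_k'\le\phi(j)+y(1-\alpha\kappa)+\beta\min\{m,j\}-s(1+\beta)j .
\]
Since $y\le m$ and $\alpha\kappa\le1$, this is at most zero by Eq.\ \eqref{A}.

(\textbf{The Case $a\ge M$}) The first $M$ online tokens are running and belong to the prefix. We claim that
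\begin{equation}\label{high}
L\ge\min\{M,(g+v)^+\}.
\end{equation}
Number the online tokens by $l=1,2,\dots$. Online token $l$ starts at height at least $\Delta-l+1$, so it is high if $l\le g$. If $l>z$, it starts at height at least $h-(l-z)+1$, so it is also high if $z<l\le z+j$.

If $v=0$, the first observation proves Eq.\ \eqref{high}. Suppose that $v>0$, so that $z\le y-v\le M-v$. If $z+j\le M$, then $L\ge j\ge g+v$. Otherwise, every running online token that is not high has $g<l\le z$. In that case $L\ge M-(z-g)^+\ge\min\{M,g+v\}$. This proves the claim.

Eqs.\ \eqref{drift} and \eqref{high} now give
\[
E_k+V_k'\le\phi\big((g+v)^+\big)+(1+\beta)m-sM-s\beta\min\{M,(g+v)^+\},
\]
which is at most zero by Eq.\ \eqref{B}. Hence Eq.\ \eqref{incremental} holds in both cases, and Proposition \ref{principle} proves the theorem.\qed

\section{Proof of Theorem \ref{necessity}}\label{app:nec}
Fix a deterministic $\alpha$-competitive algorithm. An instance with one job shows that $\alpha\ge1/s>1$.

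(\textbf{The Instance}) Let $H\ge2$ be an integer and $\delta=1/H$. The adversary keeps a stack of at most $H$ jobs, initially empty. The job in position $i$ has original size $\delta^i$. Time is divided into rounds.

At the start of a round, if some stacked job is complete, the adversary removes the complete job in the lowest position together with all jobs above it. Removed jobs stay in the instance, but we no longer count them. Suppose that $h-1$ jobs remain on the stack. The round then has \emph{type} $h$ and length $\delta^h$. If $h\le H$, a job of size $\delta^h$ is released and pushed. If $h=H+1$, nothing is released.

We stop at the first end of a round at which the elapsed time $T$ is at least $1$. The instance is finite, since each round has length at least $\delta^{H+1}$. Let $T_h$ be the total length of the rounds of type $h$.

(\textbf{Flow Times}) The offline machine can complete each job in its own round, so the optimal flow time is at most $T$. The algorithm cannot do so, because $s<1$. Hence a stacked job in position $i$ can finish only in a round of length at most $\delta\cdot\delta^i$. The total size of all jobs is at most $T$, so completed jobs spend total time at most $\delta T$ on the stack. It follows that
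\begin{equation}\label{mean}
\sum_h\min\{h,H\}\,T_h\le(\alpha+\delta)T .
\end{equation}

(\textbf{Work}) A removal triggered by position $i$ discards at most $\sum_{l>i}\delta^l\le2\delta\cdot\delta^i$ units of unfinished work. Each job triggers at most one removal, so at most $2\delta T$ units are discarded in total. At most $2\delta\le2\delta T$ units remain on the final stack. In a round of type $h>k$, at most $h-k$ stacked jobs lie above position $k$. Therefore, for every $k\ge0$,
\begin{equation}\label{work}
\sum_{k<h\le H}T_h\le s\sum_{h>k}\min\{M,h-k\}\,T_h+4\delta T .
\end{equation}

(\textbf{The Limit}) By Eq.\ \eqref{mean}, $\sum_{h\ge i}T_h/T\le(\alpha+1)/i$ for $i\le H$. Thus, along a subsequence of $H\to\infty$, the distributions $(T_h/T)_h$ converge in total variation to a probability distribution $(\pi_h)_{h\ge1}$. Fatou's lemma and Eq.\ \eqref{work} give
\begin{equation}\label{limit}
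\sum_hh\pi_h\le\alpha,
\qquad
\sum_{h>k}\pi_h\big(s\min\{M,h-k\}-1\big)\ge0\quad(k\ge0).
\end{equation}

Suppose that Eq.\ \eqref{threshold} fails. By continuity, it also fails for some $\alpha'>\alpha$. Construct $\sigma$ and $\phi$ as in Section \ref{case1}, with $m=1$ and with $\alpha'$ in place of $\alpha$. Then $\sigma>s$, so the second part of Eq.\ \eqref{limit} also holds with $\sigma$ in place of $s$. Eq.\ \eqref{equality} does not depend on $s$, and together with Eq.\ \eqref{identities} it yields
\[
\sum_{k<h}w_k\big(\sigma\min\{M,h-k\}-1\big)=\sum_{k<h}w_k\big(\phi(h-k)-\alpha'\nabla\phi(h-k)\big)=h-\alpha' .
\]
Multiply the $k$-th inequality by $w_k$ and sum over $k$. The double sum converges absolutely, since the weights are bounded and $\pi$ has a finite mean. We obtain $\sum_hh\pi_h\ge\alpha'>\alpha$, which contradicts Eq.\ \eqref{limit}.\qed

\section{Proof of Theorem \ref{lower}}\label{app:lower}
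\subsection{All Deterministic Algorithms}
We use only that each online machine has speed at most $9/8$. At time $0$, release two \emph{short} jobs of size $1$ and one \emph{long} job of size $2$. Let $x$ be the work that the algorithm does on the long job by time $1$.

Depending on $x$, we start a \emph{stream} at time $1$ or at time $2$. It lasts $6/5$ time units and consists of slots of length $1/1000$. Two jobs of size $1/1000$ arrive at the start of each slot. Offline, the stream can be served with total flow time $12/5$. Online, it has two properties.
\begin{itemize}
\item The two new jobs are unfinished during the first $8/9$ of their slot.
\item At every time in the stream, the work done since its start exceeds the work released in it by at most $\frac14\cdot\frac65=\frac3{10}$. If at least $5/16$ of that work has gone to the three initial jobs, then the stream has a backlog of at least $1/80$, and hence at least four unfinished jobs.
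\end{itemize}

(\textbf{The Case $x\ge9/16$}) Start the stream at time $1$. Serving the short jobs, the stream and the long job in this order costs $2+\frac{12}5+\frac{21}5=\frac{387}{45}$.

The algorithm accumulates flow time at least $2+\frac89$ by time $1$. At that time the short jobs together have at least $2-(\frac94-x)\ge\frac5{16}$ work left, and the long job has at least $\frac78$. So throughout the stream, either two initial jobs or four stream jobs are unfinished. The average number of unfinished jobs in each slot is therefore at least $2+\frac{16}9$. After the stream, at least $4-\frac94-\frac3{10}=\frac{29}{20}$ work remains. The total flow time is at least
\[
\tfrac{26}{9}+\tfrac{34}{9}\cdot\tfrac65+\tfrac89\cdot\tfrac{29}{20}=\tfrac{392}{45}>\tfrac{387}{45}.
\]

(\textbf{The Case $x<9/16$}) Start the stream at time $2$. The offline schedule completes the initial jobs at times $1,2,2$, for a total cost of $5+\frac{12}5=\frac{333}{45}$.

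Online, both short jobs are unfinished during $[0,\frac89)$. The long job receives at least $x-\frac18$ work in this interval, and whenever it runs there, a short job waits. Hence the short jobs accumulate flow time at least $\frac89(2+x-\frac18)$ by time $2$.

The long job has at least $\frac78-x>\frac5{16}$ work left at time $2$. So throughout the stream, either this job or four stream jobs are unfinished. The average number of unfinished jobs in each slot is therefore at least $1+\frac{16}9$. After the stream, at least $\frac78-x-\frac3{10}$ work remains. The total flow time is at least
\[
2+\tfrac89\big(\tfrac{15}{8}+x\big)+\tfrac{25}{9}\cdot\tfrac65+\tfrac89\big(\tfrac{23}{40}-x\big)=\tfrac{338}{45}>\tfrac{333}{45}.
\]

\subsection{SRPT}
Suppose that SRPT is $\alpha$-competitive at speed $s\in(1,3/2)$. Use the adversary of Appendix \ref{app:nec}, with one change: each stacked job of size $\delta^h$ is released together with two companions of size $\delta^h/2$. Two offline machines finish these three jobs within their round, so the optimal flow time is at most $\frac52T$.

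Under SRPT, the stacked job cannot start until one companion finishes, and it finishes after both. In its own round it receives at most $(s-\frac12)\delta^h<\delta^h$ work, so the three jobs together receive at most $(s+\frac12)\delta^h$. The error estimates of Appendix \ref{app:nec} therefore still apply, with the bounds on discarded and remaining work doubled.

The companions contribute flow time at least $(T-T_{H+1})/s$. Passing to the limit as before gives a distribution $\pi$ whose mean $\mu$ satisfies $\mu+1/s\le\frac52\alpha$.

Let $P_h=\sum_{i\ge h}\pi_i$. Compare the work released at positions $h$ and above, including companions, with the work done there. This gives
\[
2P_h\le\big(s+\tfrac12\big)\pi_h+2sP_{h+1},
\qquad\text{that is,}\qquad
\big(\tfrac32-s\big)\pi_h\le2(s-1)P_{h+1}.
\]
Summing over $h\ge1$ yields $\frac32-s\le2(s-1)(\mu-1)$. Hence $\mu\ge\frac{2s-1}{4(s-1)}$, which gives the stated bound on $\alpha$.\qed

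\end{document}
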